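\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uA}{u_\varepsilon^A}
\newcommand{\vA}{v_\varepsilon^A}
\newcommand{\rA}{r_\varepsilon^A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the sharp interface limit]{A short proof of the sharp interface limit for the stochastic Cahn-Hilliard equation with small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonopoulou, Bl\"omker and Karali bounded the distance between the solution of the stochastic Cahn-Hilliard equation with small noise and an approximate solution built on a smooth Hele-Shaw flow. We give a short proof of their theorem. The drift of the error equation is coercive on a small ball of $H^{-1}$, and outside an exponentially unlikely event the martingale term can be absorbed by the ordinary Gronwall lemma. The resulting energy estimate covers all the exponents that the original argument reaches. A comparison with a linear equation settles the rest of the statement, the $L^p$-bound for $14/5<p\le3$ in dimension three.
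\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stochastic Cahn-Hilliard equation
\begin{equation}\label{main}
du_\eps=\Delta\big(-\eps\Delta u_\eps+\eps^{-1}f'(u_\eps)\big)\,dt+\eps^\sigma d\cW
\qquad\text{in }\cD_T:=\cD\times(0,T),
\end{equation}
with the boundary conditions $\partial_nu_\eps=\partial_n\Delta u_\eps=0$. Here $\cD\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded domain, $f(u)=\frac14(u^2-1)^2$, and $\cW$ is a Wiener process with values in $H^{-1}$. The solution separates into phases $u_\eps\approx\pm1$, divided by a layer of width $\eps$. If $\sigma$ is large, then as $\eps\to0$ the layer follows the deterministic Hele-Shaw problem
\begin{equation}\label{HS}
\left\{
\begin{aligned}
&\Delta v=0\ \text{ in }\cD\setminus\Gamma(t),\qquad \partial_nv=0\ \text{ on }\partial\cD,\\
&v=\lambda H,\qquad V=\tfrac12(\partial_nv^+-\partial_nv^-)\ \text{ on }\Gamma(t),
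\end{aligned}
\right.
\end{equation}
where $H$ and $V$ are the mean curvature and normal velocity of the interface $\Gamma(t)$, and $\lambda>0$ is a constant.

\subsection{Sharp interface limits and noise}

Without noise, this limit was proved by Alikakos, Bates and Chen \cite{abc}. They constructed an approximate solution $\uA$ around a smooth solution of \eqref{HS}, and controlled the error $R=u_\eps-\uA$ by the spectral estimate of \cite{AlFu,Chen}. Antonopoulou, Bl\"omker and Karali \cite[Theorem 3.10]{abk} extended the error estimate to \eqref{main}. They stop the process when $\|R\|_{L^p(\cD\times(0,t))}$ becomes too large, and bound the martingale term through its moments. A stochastic Gronwall lemma then gives a bound in $H^{-1}$, and an estimate for the volume of the layer gives one in $H^1$. Finally they interpolate back to $L^p$ to show that the process is not stopped.

This last step controls the time integral of $\|\nabla R\|^{(2p+d(p-2))/4}$ by that of $\|\nabla R\|^2$. It therefore requires
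\begin{equation}\label{e:q}
p\le q:=2+\frac4{d+2},
\end{equation}
where $q=3$ for $d=2$ and $q=14/5$ for $d=3$. The theorem is stated for all $p\in(2,3]$, but it is quoted in \cite{BM} with the restriction \eqref{e:q}.

Later work also uses a stopping time for a space-time Lebesgue norm. See \cite{abnp} for numerical schemes and \cite{BYZ} for singular noise in dimension two. Ba\v nas and Mukam \cite{BM} reach $p\le4$ in both dimensions, with different relations between the exponents, by keeping the quartic term in the energy inequality and using a further interpolation inequality.

\subsection{Main results}

We prove the theorem of \cite{abk} for all $p\in(2,3]$; see Theorem \ref{thm:main}. The nonlinearity is handled at a fixed time, by one inequality valid on a small ball of $H^{-1}$ (Lemma \ref{lem:coercive}). Since It\^o's formula controls the same norm, one use of Gronwall's lemma bounds $R$ in $H^{-1}$ and $H^1$ together (Lemma \ref{lem:energy}). For $p\le q$ nothing more is needed. The $L^p$ stopping time, the moment bounds for the martingale, the stochastic Gronwall lemma and the volume estimate all disappear. For $p>q$ we add the observation that the cubic term of the error equation can only decrease the $L^4(\cD_T)$-norm (Lemma \ref{lem:L4}).

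Apart from textbook facts, we use only the deterministic input that \cite{abk} also imports: the approximate solution and its spectral estimate (Theorem \ref{thm:abc}).

Several ideas are borrowed. The interpolation inequality \eqref{e:GN} comes from the deterministic theory \cite{abc}; see also \cite{AS}. Retaining a fraction $\eps^3$ of the linearized form is a device from numerical analysis \cite{FP}, and it appears in \cite{BM} together with the quartic term. Absorbing the nonlinearity while the $H^{-1}$-error is small is close to the continuation argument of Bartels and M\"uller \cite{BaMu} for deterministic a posteriori estimates. The exponential martingale inequality is classical, and subtracting a stochastic convolution follows \cite{DD,BYZ}. Our contribution is to combine the first three devices with the martingale inequality, and to choose the linear comparison equation in Lemma \ref{lem:L4}.

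\subsection{Outline of the paper}

Section \ref{sec:main} contains the assumptions and the theorem, and Section \ref{sec:proof} the proof.

\section{The sharp interface limit}\label{sec:main}

The domain $\cD$ is Lipschitz; any further smoothness is used only through Theorem \ref{thm:abc}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\cD)$, and $\|\cdot\|_{p,\cD}$ and $\|\cdot\|_{p,\cD_T}$ for the norms of $L^p(\cD)$ and $L^p(\cD_T)$. Let $(\phi_j)_{j\ge1}$ be the orthonormal nonconstant Neumann eigenfunctions of $-\Delta$, with eigenvalues $\mu_j>0$, and put $w_j=\langle w,\phi_j\rangle$. If $w$ has mean zero, then $\|w\|_{H^{-1}}^2=\sum_j\mu_j^{-1}w_j^2$ and $\|\nabla w\|^2=\sum_j\mu_jw_j^2$. Hence
\begin{equation}\label{e:interpol}
\|w\|^2\le\|w\|_{H^{-1}}\|\nabla w\|.
\end{equation}

The following two assumptions are those of \cite{abk}.

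\begin{assumption}\label{ass:W}
The noise is a $Q$-Wiener process $\cW=\sum_k\alpha_k\beta_ke_k$, with an orthonormal basis $(e_k)$ of $L^2(\cD)$ and independent standard Brownian motions $\beta_k$. It has spatial mean zero, and
\[
\tau:=\operatorname{trace}\big((-\Delta)^{-1}Q\big)=\sum_k\alpha_k^2\|e_k\|_{H^{-1}}^2<\infty.
\]
\end{assumption}

Thus $\cW_j$ is a Brownian motion with variance $Q_j=\sum_k\alpha_k^2\langle e_k,\phi_j\rangle^2$ per unit time, and $\sum_jQ_j/\mu_j=\tau$. The $\cW_j$ need not be independent.

\begin{assumption}\label{ass:IC}
Equation \eqref{main} has a unique solution in $C([0,T];H^{-1})$ for each initial value in $H^{-1}$, and It\^o's formula for the $H^{-1}$-norm applies to it.
\end{assumption}

This includes the finiteness of the terms in that formula, so the paths lie in $L^2(0,T;H^1)\cap L^4(\cD_T)$.

\subsection{Statement of the Main Theorem}

The next result collects Theorem 4.12, relation (4.30) and Proposition 3.1 of \cite{abc}. The spectral estimate \eqref{e:spec} is due to \cite{AlFu,Chen}.

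\begin{theorem}\label{thm:abc}
Let $(\Gamma,v)$ be a smooth solution of \eqref{HS} on $[0,T]$, with closed hypersurfaces $\Gamma(t)\subset\cD$, and let $K>0$. There are constants $\eps_0\in(0,1]$ and $M,C_0>0$, and for $\eps\le\eps_0$ classical solutions of
\[
\partial_t\uA=-\Delta\vA,\qquad
\vA=\eps\Delta\uA-\eps^{-1}f'(\uA)+\rA,\qquad
\partial_n\uA=\partial_n\vA=0,
\]
such that $|\uA|\le M$ and $|\rA|\le M\eps^{K-2}$ on $\cD_T$. For all $t\in[0,T]$ and all $w\in H^1$ of mean zero,
\begin{equation}\label{e:spec}
\cL_t(w):=\eps\|\nabla w\|^2+\eps^{-1}\int_\cD f''(\uA(t))\,w^2\,dx\ge-C_0\|w\|_{H^{-1}}^2 .
\end{equation}
As $\eps\to0$, we have $\vA\to v$, and $\uA\to\pm1$ on the two sides of $\Gamma$.
\end{theorem}

The display in \cite[Proposition 3.9]{abk} has $\|\nabla w\|^2$ on the right. The estimate actually used there is \eqref{e:spec}.

\begin{theorem}[Main Theorem]\label{thm:main}
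Let Assumptions \ref{ass:W} and \ref{ass:IC} hold, and let $T>0$, $p\in(2,3]$ and
\[
\Lambda:=\frac{2p+d(p-2)}{2p-d(p-2)}\cdot\frac{p+2}{p},\qquad
\gamma>\frac{1+\Lambda}{p-2},\qquad \sigma>\gamma+\Lambda .
\]
Let $\uA$ be given by Theorem \ref{thm:abc} with $K\ge\sigma+3$. Let $u_\eps$ solve \eqref{main} with $u_\eps(0)=\uA(0)$, and put $R=u_\eps-\uA$. Then for each $\ell>0$ there is $C_\ell$ such that, with probability at least $1-C_\ell\eps^\ell$,
\begin{align}
\|R\|_{L^p(\cD_T)}&\le\eps^\gamma,\label{e:T1}\\
\|R\|_{L^\infty(0,T;H^{-1})}^2&\le\eps^{p\gamma-1}+\eps^{\sigma+\gamma-\kappa},\label{e:T2}\\
\|R\|_{L^2(0,T;H^1)}^2&\le\eps^{-1-2/p+2\gamma}+\eps^{-1+\sigma+\gamma-\kappa}\label{e:T3}
\end{align}
for all $\kappa\ge0$.
\end{theorem}

\begin{remark}
In \cite{abk} the last two bounds carry a constant factor and $\kappa$ is positive. The order $K$ is left implicit there and is taken large in the proof; we have fixed a sufficient value. Our constants depend on $\Gamma$ only through $\eps_0$, $M$ and $C_0$.
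\end{remark}

\begin{remark}
The lemmas below need only $\sigma>5$ for $d=2$ and $\sigma>25/4$ for $d=3$. In this larger range they bound $R$, up to an arbitrarily small loss in the exponent, by $\eps^\sigma$ in $L^\infty(0,T;H^{-1})$, by $\eps^{\sigma-2}$ in $L^2(0,T;H^1)$, and by $\eps^{\sigma-11/4}$ in $L^4(\cD_T)$.
\end{remark}

\section{The proof of the Main Theorem}\label{sec:proof}

\subsection{Idea of proof}

We show that the drift of the error equation is coercive while $\|R\|_{H^{-1}}$ is at most of order $\eps^{\sigma_d}$, where
\[
\sigma_d:=\frac5{q-2}=\frac{5(d+2)}4\le\frac{25}4 .
\]
As long as this holds, $R$ is essentially no larger than the noise. So if $\sigma>\sigma_d$, it holds up to time $T$.

Throughout, $K\ge\sigma+3$, so that $\|\rA(t)\|\le C\eps^{\sigma+1}$. Constants are deterministic and independent of $\eps$ and $t$. We may assume that $\eps$ is small, since the other values are covered by enlarging $C_\ell$.

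\subsection{The equation for the error}

Subtracting the equations for $u_\eps$ and $\uA$ gives
\begin{equation}\label{e:R}
dR=\Delta\Big(-\eps\Delta R+\eps^{-1}\big(f''(\uA)R+3\uA R^2+R^3\big)+\rA\Big)dt+\eps^\sigma d\cW,
\end{equation}
with $R(0)=0$. In particular $R$ has mean zero. It\^o's formula reads
\begin{equation}\label{e:ito}
\|R(t)\|_{H^{-1}}^2+2\int_0^t\cB_s(R(s))\,ds=\tau\eps^{2\sigma}t+N(t),
\end{equation}
where
\begin{align*}
\cB_t(w)&:=\cL_t(w)+\eps^{-1}\int_\cD(3\uA w^3+w^4)\,dx+\langle\rA,w\rangle,\\
N(t)&:=2\eps^\sigma\int_0^t\langle(-\Delta)^{-1}R,d\cW\rangle .
\end{align*}
Since $|\langle(-\Delta)^{-1}R,e_k\rangle|\le\|R\|_{H^{-1}}\|e_k\|_{H^{-1}}$, the continuous local martingale $N$ has quadratic variation
\begin{equation}\label{e:bracket}
[N]_t\le4\tau\eps^{2\sigma}\int_0^t\|R\|_{H^{-1}}^2\,ds .
\end{equation}

\subsection{Coercivity on a small ball}

For $w\in H^1$ of mean zero, the Gagliardo-Nirenberg inequality and \eqref{e:interpol} give
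\begin{equation}\label{e:GN}
\|w\|_{q,\cD}^q\le C\|w\|^{2(q-2)}\|\nabla w\|^{4-q}\le C\|w\|_{H^{-1}}^{q-2}\|\nabla w\|^2 .
\end{equation}
Here we used $d(q-2)/2=4-q$, which is the definition \eqref{e:q} of $q$.

\begin{lemma}\label{lem:coercive}
There are $c,C>0$ such that, for all $t\in[0,T]$ and all $w\in H^1$ of mean zero with $\|w\|_{H^{-1}}\le c\,\eps^{\sigma_d}$,
\[
2\cB_t(w)\ge\eps^4\|\nabla w\|^2+\eps^{-1}\|w\|_{4,\cD}^4-C\|w\|_{H^{-1}}^2-C\eps^{2\sigma}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{e:spec} to $(1-\eps^3)\cL_t(w)$, and $f''\ge-1$ to $\eps^3\cL_t(w)$. This gives
\[
\cL_t(w)\ge\eps^4\|\nabla w\|^2-\eps^2\|w\|^2-C_0\|w\|_{H^{-1}}^2 .
\]
Next, $3\uA w^3+\frac12w^4$ is nonnegative where $|w|\ge6M$. Elsewhere it is at least $-C|w|^q$, because $q\le3$. By \eqref{e:GN} and $\sigma_d(q-2)=5$,
\[
\eps^{-1}\int_\cD(3\uA w^3+w^4)\,dx\ge\tfrac12\eps^{-1}\|w\|_{4,\cD}^4-Cc^{q-2}\eps^4\|\nabla w\|^2 ,
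\]
and we choose $c$ so that $Cc^{q-2}\le\frac14$. Finally, $\langle\rA,w\rangle\ge-\eps^2\|w\|^2-C\eps^{2\sigma}$. Add these three bounds, and note that $2\eps^2\|w\|^2\le\frac14\eps^4\|\nabla w\|^2+4\|w\|_{H^{-1}}^2$ by \eqref{e:interpol}.
\end{proof}

\subsection{Uniform and mean square bounds}

Fix $\delta>0$ with $\sigma-\delta>\sigma_d$, and put $\eta:=\eps^{\sigma-\delta}$.

\begin{lemma}\label{lem:energy}
For small $\eps$, with probability at least $1-\exp(-\eps^{-\delta})$, we have for all $t\in[0,T]$
\begin{equation}\label{e:energy}
E(t):=\|R(t)\|_{H^{-1}}^2+\int_0^t\big(\eps^4\|\nabla R\|^2+\eps^{-1}\|R\|_{4,\cD}^4\big)\,ds\le\eta^2 .
\end{equation}
\end{lemma}

\begin{proof}
The process $\exp\big(\eps^{-2\sigma}N-\frac12\eps^{-4\sigma}[N]\big)$ is a positive supermartingale starting at $1$. By the maximal inequality, it ever exceeds $\exp(\eps^{-\delta})$ with probability at most $\exp(-\eps^{-\delta})$. Outside this event, \eqref{e:bracket} gives
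\[
N(t)\le\eps^{2\sigma-\delta}+2\tau\int_0^t\|R\|_{H^{-1}}^2\,ds\qquad\text{for all }t\in[0,T].
\]
Fix such a path. Let $T_\eps\le T$ be the largest time such that $\|R\|_{H^{-1}}\le c\,\eps^{\sigma_d}$ on $[0,T_\eps]$. By \eqref{e:ito} and Lemma \ref{lem:coercive},
\[
E(t)\le C\eps^{2\sigma-\delta}+C\int_0^tE(s)\,ds\qquad\text{for }t\le T_\eps .
\]
Gronwall's lemma gives $E\le C\eps^{2\sigma-\delta}\le\eta^2$ on $[0,T_\eps]$ for small $\eps$. Since $\eta<c\,\eps^{\sigma_d}$ for small $\eps$, continuity of the path forces $T_\eps=T$.
\end{proof}

\subsection{A bound in $L^4$}

This step is needed only for \eqref{e:T1} with $d=3$ and $p>14/5$. The quartic term in \eqref{e:energy} bounds $\|R\|_{4,\cD_T}$ only by about $\eta^{1/2}$, and we need a bound linear in $\eta$.

\begin{lemma}\label{lem:L4}
For each $\ell>0$, we have $\|R\|_{4,\cD_T}\le C\eps^{-11/4}\eta$ with probability at least $1-C_\ell\eps^\ell$.
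\end{lemma}

\begin{proof}
Put $g:=\eps^{-1}\big(f''(\uA)R+3\uA R^2\big)+\rA\in L^2(\cD_T)$. Then \eqref{e:R} becomes
\[
dR_j=-\mu_j\big(\eps\mu_jR_j+g_j+\eps^{-1}(R^3)_j\big)\,dt+\eps^\sigma d\cW_j .
\]
We compare $R$ with the solution $Z=\sum_j(U_j+G_j)\phi_j$ of the same equation without the cubic term, where
\[
U_j(t)=-\mu_j\int_0^te^{-\eps\mu_j^2(t-s)}g_j(s)\,ds,\qquad
G_j(t)=\eps^\sigma\int_0^te^{-\eps\mu_j^2(t-s)}d\cW_j(s).
\]

\emph{The size of $Z$.} By the embedding $H^1\subset L^4$ and the triangle inequality in $L^2(0,T)$,
\[
\|Z\|_{4,\cD_T}^2\le C\sum_j\mu_j\|U_j\|_{L^4(0,T)}^2+CS,\qquad S:=\sum_j\mu_j\|G_j\|_{L^4(0,T)}^2 .
\]
Young's convolution inequality $L^{4/3}*L^2\subset L^4$ gives
\[
\|U_j\|_{L^4(0,T)}\le\mu_j(\eps\mu_j^2)^{-3/4}\|g_j\|_{L^2(0,T)},
\]
so the first sum is at most $\eps^{-3/2}\|g\|_{2,\cD_T}^2$. Each $G_j(t)$ is a centered Gaussian with variance at most $\eps^{2\sigma-1}Q_j/\mu_j^2$. For $\ell\ge2$, the inequalities of Minkowski and H\"older therefore give
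\[
(\mathbb E\,S^\ell)^{1/\ell}\le C_\ell\sum_j\mu_j\sup_{t\le T}\big(\mathbb E\,|G_j(t)|^{2\ell}\big)^{1/\ell}\le C_\ell\,\tau\eps^{2\sigma-1}.
\]
Thus $Z\in L^4(\cD_T)$ almost surely, and $S\le\eps^{2\sigma-2}$ with probability at least $1-C_\ell\eps^\ell$.

When \eqref{e:energy} holds, we have $\|R\|_{4,\cD_T}^2\le\eta$, and also $\|R\|_{2,\cD_T}\le C\eps^{-1}\eta$ by \eqref{e:interpol}. Hence $\|g\|_{2,\cD_T}\le C\eps^{-2}\eta$. By Lemma \ref{lem:energy}, we conclude that $\|Z\|_{4,\cD_T}\le C\eps^{-11/4}\eta$ with the required probability.

\emph{The comparison.} The difference $Y=R-Z\in L^4(\cD_T)$ has mean zero and satisfies
\[
Y_j'+\eps\mu_j^2Y_j=-\eps^{-1}\mu_j(R^3)_j,\qquad Y_j(0)=0 .
\]
Multiplying by $Y_j$ and integrating shows that $\int_0^T(R^3)_jY_j\,dt\le0$ for every $j$. For $h>0$, the series $e^{h\Delta}Y=\sum_je^{-h\mu_j}Y_j\phi_j$ converges in $L^4(0,T;H^1)$, and $R^3\in L^{4/3}(\cD_T)$. So we may sum over $j$ to get $\int_{\cD_T}R^3e^{h\Delta}Y\le0$. The Neumann heat semigroup is a strongly continuous contraction semigroup on $L^4(\cD)$, and letting $h\to0$ gives $\int_{\cD_T}R^3(R-Z)\le0$. By H\"older's inequality, $\|R\|_{4,\cD_T}\le\|Z\|_{4,\cD_T}$.
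\end{proof}

\subsection{Final step}

The first factor of $\Lambda$ increases with $d$ and equals $p-1$ for $d=2$. Hence $\Lambda\ge(p-1)(p+2)/p>p$, and the hypotheses of Theorem \ref{thm:main} imply
\[
\sigma-\gamma>p>2,\qquad \sigma>p+\frac{p+1}{p-2}=3+(p-2)+\frac3{p-2}\ge7 .
\]
We may therefore take $\delta=1/20$, so that $\eta=\eps^{\sigma-1/20}$. With probability at least $1-C_\ell\eps^\ell$, the conclusions of Lemmas \ref{lem:energy} and \ref{lem:L4} both hold. For small $\eps$, \eqref{e:energy} and Poincar\'e's inequality give
\[
\|R\|_{L^\infty(0,T;H^{-1})}^2\le\eta^2\le\eps^{\sigma+\gamma},\qquad
\|R\|_{L^2(0,T;H^1)}^2\le C\eps^{-4}\eta^2\le\eps^{2\gamma-1}.
\]
These imply \eqref{e:T2} and \eqref{e:T3}.

If $p\le q$, we integrate \eqref{e:GN} in time and use \eqref{e:energy} to get
\[
\|R\|_{p,\cD_T}\le C\|R\|_{q,\cD_T}\le C\eps^{-4/q}\eta\le C\eps^{\sigma-2},
\]
since $4/q\le10/7$. If $p>q$, then $\sigma-\gamma>p>14/5$, and Lemma \ref{lem:L4} gives
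\[
\|R\|_{p,\cD_T}\le C\|R\|_{4,\cD_T}\le C\eps^{\sigma-14/5}.
\]
In both cases the exponent is strictly larger than $\gamma$, so \eqref{e:T1} holds for small $\eps$. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
For $p\le q$ the quartic form of $f$ is not essential. Let $f$ be any smooth potential with $f''$ bounded below, for which Assumption \ref{ass:IC} and Theorem \ref{thm:abc} hold. The expression $\big(f'(\uA+w)-f'(\uA)-f''(\uA)w\big)w$ is at least $-C|w|^3$ for $|w|\le1$ and at least $-Cw^2$ for $|w|\ge1$. Hence it is always at least $-C|w|^q$. Lemmas \ref{lem:coercive} and \ref{lem:energy} then hold without their quartic terms, which the case $p\le q$ does not use.
\end{remark}

\end{document}
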